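# Reentrant crystallization of indirect excitons: rigorous results for the electron-hole bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a bosonic model indicate that indirect excitons freeze when compressed and melt again at higher density. We prove a strong-coupling form of this behavior for the underlying fermionic electrons and holes, with the full Coulomb interaction and in the thermodynamic limit. Let $a$ be the particle spacing, $d$ the layer separation and $a_B$ the Bohr radius. The ground state approaches perfect triangular order over any fixed number of spacings if and only if $a_B\ll a\ll d^2/a_B$. The exciton condensate fraction then tends to zero. For the bosonic model with $d\le a$, this fraction is exponentially small in the square root of the coupling. For the bosonic model we also obtain the necessary and sufficient ordering condition at all temperatures. It shows that the highest ordering temperature saturates as $d$ grows.

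## I. Introduction

Strong repulsion and quantum coherence compete in any system of bosons. Indirect excitons, whose electrons and holes occupy separate layers, are well suited to the study of this competition because their density and dipole moment can be tuned. Recent experiments have found a superfluid-insulator transition of such excitons in a magnetic field [1] and an exciton crystal supported by a moiré potential [2].

A crystal formed by interactions alone has been predicted by scaling and model estimates [3,4] and by Monte Carlo studies of bilayers [5,6] and point dipoles [7]. Böning, Filinov and Bonitz [8] simulated up to about 500 bosons with an effective pair potential. They found a crystal in a finite density interval, a minimal dipole moment, and no supersolid. A later variational calculation proposed a supersolid with one exciton per site [9], and recent numerical work treats unequal masses [10]. All of these results involve finite samples, effective bosons or approximate wave functions.

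For classical particles, the conjecture of Cohn and Kumar [11] that the triangular lattice is universally optimal was recently proved by OpenAI [12]. Faulhuber and Petersen [13] showed uniqueness among periodic configurations. These works do not treat quantum systems. For excitons there is a further obstacle: the internal zero-point energy, of order $d^{-3/2}$, can far exceed the energy that selects the lattice, which falls to order $d^{-4}$.

Here we overcome this obstacle and derive the crystallization window from the electron-hole Hamiltonian. Its scaling agrees with the heuristic estimates, but to our knowledge no proof was available. Our statements are asymptotic and concern order over an arbitrary fixed number of lattice spacings. We do not prove order of infinite range.

Section II defines the models and the order parameter. Section III derives the exciton interaction. Section IV treats ordering, coherence, the phase diagram and reentrant melting, and Sec. V discusses the consequences.

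## II. Model

We place $N$ electrons $x_i$ and $N$ holes $y_j$ in two thin layers, in a square of side $L$ with Dirichlet walls. Both species are fermions, with any number of spin or valley components. The density defines $a$ through $N/L^2=2/(\sqrt3a^2)$.

We set $e^2/\epsilon=\hbar^2/2\mu=k_B=1$, where $\mu$ is the reduced mass. Let $\alpha_{e,h}=\mu/m_{e,h}$, so that $\alpha_e+\alpha_h=1$, and let $v_d(r)=(r^2+d^2)^{-1/2}$. The Hamiltonian is

$$H=K+\sum_{i<j}\Big(\frac1{|x_i-x_j|}+\frac1{|y_i-y_j|}\Big)-\sum_{i,j}v_d(x_i-y_j),\tag{1}$$

with $K=-\sum_i(\alpha_e\Delta_{x_i}+\alpha_h\Delta_{y_i})$. For this model we always assume $d\ge1$, which is half a Bohr radius.

Write $\sigma=\sum_i(\delta_{x_i}-\delta_{y_i})$ for the charge. For a kernel $k$, put $k[\sigma,\sigma']=\iint k(x-y)\,d\sigma(x)\,d\sigma'(y)$ and $k[\sigma]=k[\sigma,\sigma]$. Let $w=1/r-v_d$, and let $W_e$, $W_h$ be the sums of $w$ over like pairs. Then

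$$H=K+W_e+W_h+\tfrac12v_d[\sigma]-N/d.\tag{2}$$

Here $v_d[\sigma]\ge0$, because $\hat v_d(p)=2\pi e^{-pd}/p$.

We also consider the thin-layer version of the bosonic model of Ref. [8], for any $d>0$:

$$H_X=-\alpha\sum_i\Delta_i+2W,\qquad W=\sum_{i<j}w(x_i-x_j),\qquad\alpha=\alpha_e\alpha_h.\tag{3}$$

The function $w$ has the representations

$$w(r)=\int_0^d\frac{t\,dt}{(r^2+t^2)^{3/2}}=\int_0^\infty e^{-tr^2}\,\frac{1-e^{-td^2}}{\sqrt{\pi t}}\,dt.\tag{4}$$

Thus $|\nabla^mw|\le Cw/r^m$ for $m=1,2$, and $r^3w$ increases to $d^2/2$. Also, $rw$ decreases from 1. The energy scale and the coupling are

$$\varepsilon=w(a),\qquad\Gamma=a^2\varepsilon\asymp\min(a,d^2/a).\tag{5}$$

We write $e_\triangle=\frac12\sum_{\lambda\ne0}w(\lambda)$ for the sum over the triangular lattice of spacing $a$. For $a\ge d$ we have $e_\triangle\le C\varepsilon$.

The positive constants $C,c$ may depend on the fixed mass ratio, but not on $N,a,d$ or the temperature $T$. Energies per particle are understood after $N\to\infty$. The symbol $o(N)$ refers to expectations, with $N\to\infty$ taken before any limit of the parameters.

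**Order parameter.** Let $R\ge2$ and $0<\delta\le1/100$. A particle at $y$ is *$(R,\delta)$-ordered* if some triangular lattice of spacing $a$ through $y$ has two properties:

- Each site within $Ra$ of $y$ has exactly one particle of the same species within $\delta a$.
- Each particle of that species within $Ra$ of $y$ lies within $\delta a$ of a site.

Let $Q_{R,\delta}$ be the lower limit, as $N\to\infty$, of the expected fraction of ordered particles. A sequence of parameter values *crystallizes* if $Q_{R,\delta}\to1$ for all $R$ and $\delta$.

We will often use the following *cage property*. If an ordered particle lies within $a/10$ of a point $z$, the other like particles within $1.4a$ of $z$ are exactly its six neighbors. It lies within $\delta a$ of their centroid.

Tile the box by squares of side between $a/20$ and $a/10$. With all other particles fixed, the set $\mathcal A$ of positions at which a given particle is ordered has area at most $\pi\delta^2a^2$ in each square. Hölder's inequality and the Sobolev inequality $\|\psi\|_4^2\le C(a^{-1}\|\psi\|_2^2+a\|\nabla\psi\|_2^2)$, applied in each square, give

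$$Q_{2,\delta}\le C\delta\,\big(1+a^2\langle K\rangle/N\big)\tag{6}$$

in either model, where $K$ is the kinetic energy.

## III. Effective interaction between excitons

The relative motion of one exciton is governed by $h_0=-\Delta+u$, with $u=1/d-v_d$. Let $\varphi>0$ be its ground state and $e_0$ its lowest eigenvalue. The exciton energy is $E_X=e_0-1/d$. With $\omega=(2d^3)^{-1/2}$, uniformly in $d\ge1$,

$$e_0\le\min\Big(2\omega,\frac{1-c}d\Big),\quad\operatorname{gap}h_0\ge c\omega,\quad\langle r^2\rangle_\varphi\le\frac C\omega,\quad-\frac{\varphi'}\varphi\le\omega r.\tag{7}$$

Indeed, $u\le\omega^2r^2$ gives $e_0\le2\omega$, and the harmonic approximation theorem [14] gives the gap for large $d$. For bounded $d$, the first two claims follow by continuity, since $e_0<1/d$ is a simple isolated eigenvalue. The third follows from the gap and the sum rule $\langle r_1\varphi,(h_0-e_0)r_1\varphi\rangle=1$, where $r_1$ is a Cartesian component.

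For the last claim, let $\psi=e^{-\omega r^2/2}$. The Wronskian $r(\varphi'\psi-\varphi\psi')$ vanishes at $0$ and at $\infty$. Its derivative is $r\varphi\psi$ times the decreasing function $u-\omega^2r^2+2\omega-e_0$. The Wronskian is therefore nonnegative.

For every $\ell>0$ there is a normalized radial state $\varphi_\ell$, supported in $r\le\ell$, with

$$\langle h_0\rangle\le e_0+C\ell^{-2},\qquad\langle r^2\rangle\le C\min(\ell^2,d^{3/2}).\tag{8}$$

If $\omega\ell^2$ is large, cut off $\varphi$ smoothly. Otherwise rescale any fixed bump function.

**Proposition 1.** *The ground-state energy $E$ of $H$ satisfies*

$$E/N\le E_X+2e_\triangle+C(1+\Gamma^{1/2})/a^2.\tag{9}$$

*Proof.* Let $\ell=\frac a{10}\min(1,\Gamma^{-1/4})$. Put one pair on each site of a triangular lattice, whose spacing tends to $a$ as $N\to\infty$. Give it the relative state $\varphi_\ell$ and a radial center-of-mass bump of radius $\ell$. The supports are disjoint, so antisymmetrization does not change the energy.

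Each pair has energy at most $E_X+C\ell^{-2}$. The mean displacements vanish, so Taylor's formula gives

$$\langle W_e+W_h\rangle/N\le2e_\triangle+C\ell^2\sum_{\lambda\ne0}w(\lambda)/\lambda^2\le2e_\triangle+C\varepsilon\ell^2/a^2.$$

In $v_d[\sigma]$, different pairs interact as in-plane dipoles and contribute at most $C\langle r^2\rangle/a^3$ per pair. This is at most $C\varepsilon\ell^2/a^2$ if $a\le d$, and at most $C\varepsilon d^{-1/2}$ if $a\ge d$. Since $\Gamma\le d$, Eq. (9) follows. ∎

The lower bound must retain the exact exciton energy and almost all of the repulsion at once.

**Proposition 2.** *For all sufficiently large $d$ and every $N$,*

$$H\ge N(E_X-Cd^{-5})+(1-\eta_d)(W_e+W_h),\qquad\eta_d=Cd^{-1/16}\ln^{3/2}d.\tag{10}$$

*Proof. Step 1: clusters.* In Steps 1 and 2 we measure lengths in $d$ and energies in $1/d$, and write $W=W_e+W_h$. Set

$$\kappa=d^{-1/8},\qquad b=d^2,\qquad s^2=A\kappa^{-1}\ln d,$$

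where $A$ is a constant to be chosen. Join any two particles whose in-plane distance is less than $s$. A connected cluster is

- *bound* if it is one electron and one hole at distance at most $\kappa$;
- *loose* if it is a single particle or any other electron-hole pair;
- *crowded* otherwise.

Split $\sigma=\sigma_{\rm b}+\sigma_{\rm l}+\sigma_{\rm c}$ accordingly, and put $\sigma'=\sigma_{\rm l}+\sigma_{\rm c}$. Let $N_{\rm l}$, $N_{\rm c}$ and $N'=N_{\rm l}+N_{\rm c}$ count the corresponding particles.

Suppose a crowded particle has no like particle within $2s$. Then it is joined to an opposite particle that does have one. No two such particles share this neighbor. Since $w(2s)\ge cs^{-3}$,

$$N_{\rm c}\le Cs^3W.\tag{11}$$

*Step 2: electrostatics.* Let $k=v_1-v_b$ and $g=e^{-r^2}$. Then $\hat v_1\ge\hat k\ge c\hat g$. Moreover, $|\nabla k|\le C\min(r^{-2},b^2r^{-4})$ and $|\nabla^2k|\le Cr^{-3}$.

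Two bound pairs at distance $r$ interact through $k$ by at most $C\kappa^2r^{-3}$. Hence

$$\tfrac12k[\sigma_{\rm b}]\ge\sum_{\rm bound}u-Nb^{-3}-C\kappa^2W,$$

where $u$ is evaluated at the electron-hole distance of each pair. Bound pairs are at least $s$ away from all other particles. Summing their dipole potentials at each unbound charge gives

$$|k[\sigma_{\rm b},\sigma']|\le C\kappa s^{-2}(\ln b)N'\le C\kappa^2N'/A.$$

Each loose cluster has $g$-self-energy at least $\kappa^2$. Dropping $g[\sigma_{\rm c}]\ge0$ and summing the Gaussian tails of the separated loose clusters gives

$$\tfrac12k[\sigma']\ge c_1\kappa^2N_{\rm l}-Ce^{-s^2/2}N'.$$

Choose $A$ and then $d$ large, write $N_{\rm l}=N'-N_{\rm c}$, and use Eq. (11). In the original units,

$$\tfrac12v_d[\sigma]\ge\sum_{\rm bound}u+\frac{c_1\kappa^2}{2d}N'-C\kappa^2s^3W-Nd^{-7}.\tag{12}$$

The coefficient $C\kappa^2s^3$ is $\eta_d$.

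*Step 3: zero-point motion.* Let $\rho=c_2\kappa d$ with $c_2^2=\min(1,c_1/2)$, so that $u(\rho)\le c_1\kappa^2/4d$. Define

$$\chi=\big(1-(r/\rho)^{32}\big)_+,\qquad f=-\chi\nabla\ln\varphi,\qquad q=\operatorname{div}f-|f|^2.$$

For $r<\rho$, the eigenvalue equation gives

$$q=\chi(e_0-u)+\chi(1-\chi)(\varphi'/\varphi)^2-\chi'\varphi'/\varphi.$$

By Eq. (7), therefore, $q+u-e_0\ge(r/\rho)^{32}(u-34\omega)$. Since $u\ge r^2/4d^3$ for $r\le d$, the right side is negative only for $r\le Cd^{3/4}$. There $(r/\rho)^{32}\le Cd^{-4}$. For $r>\rho$ we have $q=0$ and $u\ge cd^{-5/4}\ge e_0$. Thus, for all $r$,

$$q+u\ge e_0-Cd^{-5},\qquad q\ge-u(\rho)-Cd^{-5}.\tag{13}$$

Fix the holes. Let $F(x)$ be the sum of $f(x-y_j)$ over those holes that have no other hole within $2\rho$. The terms have disjoint supports. Expanding $\|(\nabla+F)\Psi\|^2\ge0$ gives $-\Delta\ge\operatorname{div}F-|F|^2$ for each electron. Apply the same inequality to each hole, with the electrons fixed.

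Adding Eq. (12), each bound pair contributes $\alpha_eq+\alpha_hq+u\ge e_0-Cd^{-5}$. Each other particle contributes at least $c_1\kappa^2/4d-Cd^{-5}$, which exceeds $e_0$. There are $N-N'/2$ bound pairs, so Eq. (2) yields Eq. (10). ∎

## IV. Results

### A. Triangular ordering

We use the Gaussian case of Theorem 1.1 of Ref. [12]:

> For every $t>0$, the triangular lattice minimizes the energy per particle of the potential $e^{-tr^2}$ among periodic planar configurations of the same density.

Ref. [13] shows that the Gaussian energies identify the lattice among periodic configurations. We need a version of this idea for random near-minimizers.

**Lemma 1.** *Any random $N$-point configurations in the box satisfy $\langle W\rangle/N\ge e_\triangle$ as $N\to\infty$. If $\langle W\rangle/N\le e_\triangle+o(\varepsilon)$ along a sequence of parameters, then the sequence crystallizes, and only $o(N)$ pairs are closer than $0.9a$.*

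*Proof.* Measure distances in $a$. Define

$$\nu_N=\frac1N\Big\langle\sum_{i\ne j}\delta_{|x_i-x_j|}\Big\rangle,\qquad G_N(t)=\int e^{-tr^2}d\nu_N,$$

and let $\nu_\triangle$, $G_\triangle$ be the lattice values. Repeat the box with period $L+\sqrt L$. The Gaussian interaction between copies and the change of density both vanish as $N\to\infty$, uniformly in the configuration. Hence $\liminf G_N\ge G_\triangle$. Equation (4) and Fatou's lemma prove the first claim.

For the second, it suffices to treat subsequences of $N$ on which $\nu_N$ converges vaguely to some $\nu$. Since $\int w\,d\nu_N$ is bounded and Gaussians decay faster than $w$, $G_N$ converges to the transform $G$ of $\nu$. Using $1-e^{-td^2/a^2}\ge c\,a\varepsilon\min(1,t)$, the hypothesis gives

$$\int_0^\infty(G-G_\triangle)\,\frac{\min(1,t)}{\sqrt t}\,dt\to0.$$

The integrand is nonnegative and $G$ is monotone, so $G\to G_\triangle$ pointwise. The continuity theorem for Laplace transforms [15] gives $\nu\to\nu_\triangle$ vaguely.

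Fix $0<\eta<0.04$. Call a pair at distance at most $3/2$ a *bond*. Call it *bad* if its length differs from 1 by at least $\eta$. There are $3N+o(N)$ bonds, of which $o(N)$ are bad. The occupations $n_c$ of cells of side $1/2$ therefore obey

$$\sum_cn_c(n_c-1)=o(N).\tag{14}$$

Consequently, any collection of $o(N)$ cells has $\sum n_c^2=o(N)$ and meets only $o(N)$ particles and bonds.

A particle with no bad bond within distance 2 has at most six bonds, because $2\sin(\pi/7)+2\eta<1-\eta$. The mean number tends to six. So all but $o(N)$ particles have exactly six bonds, none of them bad. For any fixed $R'$, all but $o(N)$ particles see only such particles within distance $R'$.

As $\eta\to0$ and $R'\to\infty$, any limit of these neighborhoods has minimal distance 1 and six neighbors at distance 1 around every point. It is therefore a triangular lattice. By compactness, the central particle is $(R,\delta)$-ordered once $\eta$ is small and $R'$ is large. ∎

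Equations (2) and (9) and the first part of Lemma 1 show that every ground state obeys

$$\big\langle K+\tfrac12v_d[\sigma]\big\rangle/N\le e_0+C(1+\Gamma^{1/2})/a^2.\tag{15}$$

**Theorem 1.** *If $\Gamma\to\infty$, the ground states of $H$ crystallize, and*

$$E/N=E_X+2e_\triangle+o(\varepsilon).$$

*If in addition $d/a$ stays bounded, the two lattices coincide: for every $\delta$, all but $o(N)$ holes have an electron within in-plane distance $\delta a$.*

*Proof.* By Eq. (5), both $a$ and $d$ diverge.

For $a\le d$ we have $e_0\le Ca^{-3/2}=o(\varepsilon)$. Equation (2) then gives $H\ge N(E_X-o(\varepsilon))+W_e+W_h$.

For $a\ge d$ we use Eq. (10). Here $\Gamma\ge1$ implies $a\le d^2$ and $\varepsilon\ge d^{-4}$. Both $d^{-5}$ and $\eta_de_\triangle$ are thus $o(\varepsilon)$.

In either case, comparison with Eq. (9) gives $\langle W_e+W_h\rangle/N\le2e_\triangle+o(\varepsilon)$. Lemma 1, applied to each layer, proves crystallization and the energy formula.

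Now let $d\le Ca$. Equation (15) gives $d\,v_d[\sigma]=o(N)$. The kernel $g_t=e^{-tr^2/d^2}$ satisfies $\hat g_t\le C_t\,d\,\hat v_d$, so $g_t[\sigma]=o(N)$. Dropping the positive like-pair terms gives

$$\sum_{i,j}g_t(x_i-y_j)\ge N-o(N).$$

By Eq. (14), for $t\ge1$ the pairs farther apart than $\delta a$ contribute at most $Ce^{-ct\delta^2}N$. Among the remaining pairs, those whose hole has two or more electrons within $\delta a$ contribute $o(N)$. Letting $t\to\infty$ proves the last claim. ∎

### B. Loss of quantum coherence

Exciton condensation means macroscopic occupation of a pair state [16]. Take $g(x,y)=g_0(x-y)/L$, where $g_0$ is any normalized function supported in $r\le a$. Its occupation is

$$N_g=N^2\int dX'\,\Big|\int\bar g(x,y)\Psi(x,y,X')\,dx\,dy\Big|^2,$$

where $X'$ denotes the other particles and internal indices are summed.

**Theorem 2.** *(a) If $\Gamma\to\infty$, the ground states of $H$ have $N_g=o(N)$, uniformly in $g_0$.*

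*(b) Consider $H_X$ on a square torus, with periodized interaction. There are absolute constants $C,c$ such that, for all $d\le a$ and all $N$, the ground-state condensate fraction satisfies*

$$n_0\le Ce^{-c\sqrt{\Gamma/\alpha}}+C/N.\tag{16}$$

*Proof of (a).* We follow the localization idea of Penrose and Onsager [17]. Split the inner integral according to whether $y\in\mathcal A$, and apply Cauchy-Schwarz to each part.

Since $\|g1_{y\in\mathcal A}\|^2\le C\delta^2$, the first part is at most $C\delta^2$ times the expected number of electron-hole pairs within distance $a$. By Eq. (14), that number is at most $CN$. The second part is bounded by the expected number of such pairs whose hole is not ordered, which is $o(N)$. Now let $\delta\to0$. ∎

Part (b) uses no crystalline order and is independent of Ref. [12]. The idea is that the forces on the particles are nearly balanced, while moving one particle far away upsets the balance of its neighbors.

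*Proof of (b).* With lengths in $a$ and energies in $2\varepsilon$, the Hamiltonian is

$$H_N=-\hbar_*^2\sum_i\Delta_i+U,\qquad U=\sum_{i<j}V(x_i-x_j),\qquad\hbar_*^2=\alpha/2\Gamma.$$

Uniformly in $d\le a$, we have $V\ge\min(r^{-1},r^{-3})$ and $|\nabla^mV|\le Cr^{-3-m}$ for $m\le2$, where $r$ is the distance on the torus. We may assume that $N$ is large and $\hbar_*$ is small.

The ground state $\Psi$ is positive and translation invariant. It minimizes the energy $E_N$ also among nonsymmetric functions. Call an event *rare* if its probability under $\Psi^2$ is at most $Ce^{-c/\hbar_*}$.

*Step 1: an estimate of Agmon type* [18]. Suppose $H_N-E_N\ge\gamma$ on functions supported within Euclidean distance $t$ of a set $\mathcal B$ of configurations. Put

$$F=\sinh\Big[\sqrt{\gamma/2}\,\big(t-\operatorname{dist}(X,\mathcal B)\big)_+/\hbar_*\Big].$$

The identity $\langle F\Psi,(H_N-E_N)F\Psi\rangle=\hbar_*^2\langle|\nabla F|^2\rangle$ gives $\gamma\langle F^2\rangle\le\frac\gamma2\langle1+F^2\rangle$. Hence $\langle F^2\rangle\le1$. So $\mathcal B$ is rare whenever $\gamma$ and $t$ are positive constants.

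*Step 2: chemical potential.* We claim that $c\le E_{N+1}-E_N\le C_1$.

For the upper bound, use the trial function $\Psi(X)\min\{1,(10\operatorname{dist}(x,X)-1)_+\}$. The second factor equals 1 on more than half of the torus and has bounded gradient. It vanishes within $1/10$ of each particle, and $V$ is uniformly integrable beyond that distance.

For the lower bound, summing over the omitted particle gives $NE_{N+1}\ge(N+1)E_N$. Also $E_N\ge cN$, since at least $N/2$ pairs share a cell when the torus is tiled by squares of side between 2 and 3.

*Step 3: close pairs are rare.* Call a particle *close* if another lies within $r_0=1/(2C_1+2)$. Removing particle 1 gives

$$H_N-E_N\ge\sum_{j>1}V(x_1-x_j)-C_1.$$

The right side is at least 1 within distance $r_0/2$ of the event that particle 1 is close. This event is rare by Step 1.

*Step 4: voids are rare.* Insert a particle in a fixed bump state $\xi$ supported in the unit disc around $z$. This gives

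$$H_N-E_N\ge c-C\hbar_*^2-\sum_j(V*\xi^2)(x_j).$$

Let $S_z=\sum_{j\ \rm close}(1+|x_j-z|)^{-3}$. Suppose the disc $B(z,R_0)$ is empty and $S_z\le1/R_0$. The particles that are not close are $r_0$-separated, so the last sum is at most $C/R_0$. This remains true within unit distance of such a configuration.

For a large constant $R_0$, Step 1 shows that this event is rare. The event $S_z>1/R_0$ is rare by Step 3, translation invariance and Markov's inequality. So $B(z,R_0)$ is rarely empty.

*Step 5: unbalanced forces are rare.* Since $-w'\ge w/r$, we can fix $f_*>0$ with $|\nabla V|\ge4f_*$ for $r\le R_0$. Call particle $j$ *strained* if $|\nabla_jU|\ge f_*$.

First consider the event that particle 1 is not close but $\sum_{j>1}|x_j-x_1|^{-3}>C_2$. Particles that are not close contribute at most a constant to this sum. The contribution of the close ones, summed over all choices of a non-close particle 1, is at most $C$ times their number. For large $C_2$, Markov's inequality makes this event rare.

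It remains to treat a strained particle 1 that is not close and has sum at most $C_2$. For one of the four axis directions $e$, we have $-e\cdot\nabla_1U\ge f_*/2$. Translating particle 1 leaves the kinetic energy unchanged, so

$$H_N-E_N\ge U(X)-U(x_1+te,x_2,\dots,x_N).$$

For $t\le r_0/8$, the force changes by at most $Ct$ within distance $2t$ of such a configuration. For a small constant $t$, the right side is thus at least $tf_*/4$ within distance $t$. By Step 1, particle 1 is rarely strained.

*Step 6: the overlap.* We have

$$n_0=L^{-2}\int\Psi(x,X')\Psi(y,X')\,dx\,dy\,dX'.$$

Choose $R_1>2R_0$ such that $|\nabla V|\le f_*$ beyond $R_1-R_0$. The region $|x-y|\le R_1$ contributes at most $\pi R_1^2/L^2\le C/N$.

Outside this region, moving the first particle from $x$ to $y$ changes the force on any other particle in $B(x,R_0)$ by at least $3f_*$. So at least one of the following holds:

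1. In $(x,X')$, a strained particle lies within $R_0$ of particle 1.
2. In $(y,X')$, the disc $B(x,R_0)$ is empty or contains a strained particle.

The first event is rare, because each strained particle has at most $C$ non-close particles within $R_0$. The second is rare for every $x$, by Steps 4 and 5. By Cauchy-Schwarz, each contributes to $n_0$ at most the square root of its probability. ∎

An exponential decrease of $n_0$ at strong coupling has been proposed phenomenologically from numerical data [19]. Equation (16) is a rigorous bound of this kind.

### C. Phase diagram of the exciton model

**Theorem 3.** *Let $\tau=T+a^{-2}$. The canonical Gibbs states of $H_X$ in the box, with $T\ge0$ and $d>0$, crystallize if and only if $\varepsilon/\tau\to\infty$.*

*Proof.* For an upper bound on the free energy $F$, confine one boson to a square of side $\eta a$, with $\eta\le1/10$, around each lattice site. Mix with equal weights the Dirichlet modes whose two indices are at most $\lceil\sqrt{1+Ta^2}\rceil$. As in Proposition 1,

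$$F/N\le2e_\triangle-T\ln(1+Ta^2)+C(\eta^2\varepsilon+\eta^{-2}\tau).\tag{17}$$

Next consider any bosonic state with entropy $S$ and expected fraction $q$ of $(2,\delta)$-ordered particles. We claim that

$$\frac{\langle K\rangle-TS}N\ge T\Big[\frac27q\ln\frac1\delta-\ln(\delta^{-2}+Ta^2)-C\Big].\tag{18}$$

Tile the box by cells of side between $\delta a/2$ and $\delta a$, and impose Neumann conditions on them. This lowers $K$. For each pattern of cell occupations, the kinetic partition function is at most $[C(1+T\delta^2a^2)]^N$. Assign to the pattern the largest number $m$ of ordered particles in any configuration that realizes it.

To count the patterns with a given $m$, choose such a configuration. An ordered particle has six neighbors, so we can select $m'=\lceil m/7\rceil$ ordered particles of which no two are neighbors. Remove them. The remaining pattern has at most $(C/\delta^2)^{N-m'}$ possibilities.

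The squares of Sec. II that contained the removed particles can be chosen in at most $C^N$ ways. By the cage property, the remaining pattern then fixes the cell of each removed particle up to $C$ choices. There are thus at most $C^N\delta^{-2N+2m/7}$ patterns. The Gibbs variational principle for the Neumann operator $K-\frac27Tm\ln(1/\delta)$ gives Eq. (18).

For sufficiency, subtract Eq. (18), with $\delta=1/100$, from Eq. (17). This gives

$$\langle W\rangle/N\le e_\triangle+C(\eta^2\varepsilon+\eta^{-2}\tau).$$

If $\varepsilon/\tau\to\infty$, choose $\eta^4=\tau/\varepsilon$ and apply Lemma 1.

For necessity, suppose $\varepsilon\le C\tau$ on a subsequence. Equation (17) and Lemma 1 give

$$(\langle K\rangle-TS)/N\le-T\ln(1+Ta^2)+C\tau.$$

Pass to a further subsequence on which $Ta^2$ either diverges or is bounded. If it diverges, Eq. (18) gives $\limsup Q_{2,\delta}\le C/\ln(1/\delta)$. If it is bounded, write $\langle K\rangle=2(\langle K\rangle-TS)-(\langle K\rangle-2TS)$ and use Eq. (18) at $2T$. Then $\langle K\rangle/N\le C/a^2$, and Eq. (6) gives $Q_{2,\delta}\le C\delta$. In both cases the sequence does not crystallize. ∎

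### D. Reentrant melting of the electron-hole crystal

**Theorem 4.** *If the ground states of $H$ crystallize along a sequence, then $\Gamma\to\infty$.*

*Proof.* Suppose $\Gamma$ is bounded on a subsequence, and let the constants depend on this bound. Passing to a further subsequence, either $a$ is bounded or $a\to\infty$.

*High density.* If $a$ is bounded, Eq. (15) gives $\langle K\rangle/N\le C/a^2$. Then $Q_{2,\delta}\le C\delta$ by Eq. (6), a contradiction.

*Low density.* If $a\to\infty$, then $d^2\le Ca$ and $a\omega\to\infty$. The internal motion now dominates $K$, so we must isolate the center-of-mass motion.

*Step 1: a positive fraction of the particles is paired.* Let $\sigma_1$ be the charge of the $N_1$ particles that have no other particle within $a/100$. Put $k=v_d-v_{Ad}$, with a constant $A>1$. Then $0\le\hat k\le\hat v_d$ and $0\le k\le A^2d^2/r^3$. Hence

$$v_d[\sigma]\ge2k[\sigma,\sigma_1]-k[\sigma_1]\ge\frac{1-1/A}d\,N_1-\frac{CA^2d^2}{a^3}\,N.$$

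By Eqs. (7) and (15), $\langle v_d[\sigma]\rangle\le2N(1-c)/d$. Taking $A$ large gives $\langle N_1\rangle\le2N(1-c')$ with $c'>0$.

An ordered particle not counted in $N_1$ has an opposite partner within $a/100$, and different ordered particles have different partners. By assumption, only $o(N)$ particles are not ordered.

Let $\mathcal G_z$ be the event that a $(2,\delta)$-ordered hole lies within $a/100$ of $z$ and has a $(2,\delta)$-ordered electron within $a/100$. It follows that the average of $P(\mathcal G_z)$ over $z$ is eventually at least some $c_0>0$, independent of $\delta$. Points $z$ within $a$ of the walls can be ignored.

*Step 2: localization.* Define

$$\mathcal E_z=\nabla(v_a*\sigma)(z),\qquad M_z=\sum_p\big(1+|p-z|^2/a^2\big)^{-3/2},\qquad\mathcal E_*^2=\omega/a^3,$$

where $p$ runs over all particle positions. The spatial average of $\langle M_z\rangle$ is bounded. Plancherel's theorem gives $\int|\mathcal E_z|^2dz\le Cv_d[\sigma]/a$. By Eq. (15), the spatial average of $\langle|\mathcal E_z|^2\rangle$ is therefore at most $C\mathcal E_*^2$.

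So there are a constant $A_1$, independent of $\delta$, and a point $z$ such that

$$P\big(\mathcal G_z,\ M_z\le A_1,\ |\mathcal E_z|\le A_1\mathcal E_*\big)\ge c_0/2.\tag{19}$$

Choose a symmetric cutoff $0\le\chi\le1$ that equals 1 on this event and is supported where

- one electron and one hole lie within $a/25$ of $z$;
- all other particles lie beyond $0.8a$;
- $M_z\le2A_1$ and $|\mathcal E_z|\le2A_1\mathcal E_*$.

We take a product of Lipschitz functions of $M_z$, $|\mathcal E_z|$, and the nearest and second-nearest distances of each species from $z$. Then

$$|\nabla\chi|^2\le Ca^{-2}+Ca^{-6}/\mathcal E_*^2\le Ca^{-2}.$$

Thus $\Phi=\chi\Psi$ satisfies $\langle\Phi,(H-E)\Phi\rangle\le C/a^2$.

*Step 3: the isolated pair.* Regard $\Phi$ as a joint state of the pair near $z$ and the other particles. Let $Z$ and $r$ be the center-of-mass and relative coordinates of the pair. On the support of $\Phi$,

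$$H=H'-\alpha\Delta_Z+h_0-1/d+I+J.$$

Here $H'$ acts on the other particles, and $J$ contains their $w$-interactions with the pair. Further, $I=\phi(x)-\phi(y)$, where $\phi$ is the convolution of $v_d$ with their charge.

For pair positions in $B(z,a/2)$, the bound on $M_z$ gives $0\le J\le Cd^2/a^3\le C/a^2$ and $|\nabla^2\phi|\le Ca^{-3}$. Since $|\nabla(v_d-v_a)|\le Ca^2r^{-4}$, it also gives $|\nabla\phi|\le|\mathcal E_z|+Ca^{-2}\le C\mathcal E_*$. Therefore

$$I=r\cdot\nabla\phi(Z)+O(r^2/a^3),\qquad|I|\le C\mathcal E_*|r|.$$

Set $I=0$ for $|r|>a/10$, which does not affect $\Phi$. The linear term is odd in $r$, so Eq. (7) yields

$$|\langle\varphi,I\varphi\rangle|\le\frac C{\omega a^3},\qquad\|I\varphi\|^2\le\frac C{a^3},\qquad\|I\|_\infty\le C\sqrt{\omega/a}=o(\omega).$$

Decomposing into $\varphi$ and its orthogonal complement and using the gap, we get

$$h_0+I\ge e_0-|\langle\varphi,I\varphi\rangle|-C\|I\varphi\|^2/\omega\ge e_0-C/a^2.$$

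Together with Step 2, this gives

$$\langle\Phi,H'\Phi\rangle+\alpha\|\nabla_Z\Phi\|^2\le(E-E_X)\|\Phi\|^2+C/a^2.\tag{20}$$

*Step 4: replacing the pair.* Keep the reduced density matrix of the other particles. Replace the pair by the trial pair of Proposition 1, centered at $z$, with $\ell=a/10$. The supports are disjoint, so this defines a fermionic trial state. The linear part of $I$ averages to zero, and the variational principle gives

$$(E-E_X)\|\Phi\|^2\le\langle\Phi,H'\Phi\rangle+C/a^2.$$

With Eq. (20), we obtain $\|\nabla_Z\Phi\|\le C/a$.

On $\mathcal G_z$, with $r$ and the other particles fixed, the cage property confines $Z$ to a disc of radius $\delta a$. Hölder's inequality and the planar inequality $\|\psi\|_4^2\le C\|\psi\|_2\|\nabla\psi\|_2$ then bound the probability in Eq. (19) by

$$C\delta a\,\|\Phi\|\,\|\nabla_Z\Phi\|\le C\delta.$$

For small $\delta$ this contradicts Eq. (19). ∎

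## V. Conclusions

By Theorems 1 and 4, the electron-hole ground state crystallizes exactly when $\min(a,d^2/a)\to\infty$. Neither pairing, Bose statistics nor a lattice structure was assumed. The ordered state has an asymptotically vanishing exciton condensate.

### A. Dependence on the layer separation

The theorems also constrain any fixed criterion of order, $Q_{R,\delta}\ge q$ with $q<1$. If the criterion is strict enough, there is a constant $G$ such that

$$\{\varepsilon\ge G\tau\}\subset\{Q_{R,\delta}\ge q\}\subset\{\varepsilon\ge\tau\}.\tag{21}$$

Otherwise one could select a sequence contradicting the theorems. Equation (21) holds for $H_X$ at all $T$, and for $H$ at $T=0$.

For large $d$, the ordered region at $T=0$ thus extends from a density of order $d^{-4}$ to a density of order one. The coupling $\Gamma=a-a^2/\sqrt{a^2+d^2}$ has its maximum $0.30\,d$ at $a\approx0.79\,d$. The region therefore disappears below a minimal layer separation. These features agree with Ref. [8].

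Ref. [8] also estimated, from the dipole melting curve, that the highest crystal temperature grows as $d^2$. For the order considered here this growth cannot continue. Equation (21) requires

$$T\le a^{-1}-a^{-2}\le\tfrac14$$

for every $d$. It also guarantees order up to a fixed positive temperature, at a suitable density, once $d$ is large.

### B. Relation to supersolid proposals

The crystal found in Ref. [8] lies in the range $d\le a$ of Eq. (16), as does the supersolid proposed in Ref. [9] for a somewhat different potential. For the model (3), Eq. (16) excludes an appreciable condensate at strong coupling, whatever the spatial structure and whether or not the ground state contains vacancies. We have not evaluated the constants, so the bound does not decide the question at moderate coupling.

### C. Outlook

Three questions remain open. We have not shown that positional order has infinite range at $T=0$, nor that the condensate fraction is exactly zero at finite coupling. Finally, melting here means the loss of asymptotically perfect order. We have not proved that the adjacent phases are uniform or superfluid.
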